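\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\yd}{{}^H_H\mathcal{YD}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\tq}{\widetilde{q}}
\newcommand{\tchi}{\widetilde{\chi}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}

\title{Rigidity of Nichols algebras by traces and reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Angiono, Kochetov and Mastnak on the
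rigidity of Nichols algebras of diagonal type with finite root system. It uses a
trace computation and the reflection functor. It needs neither the classification
of these algebras, nor their defining relations, nor bialgebra cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, the ground field $\kk$ has characteristic $0$. The enveloping algebra
of a Lie algebra $\mathfrak g$ is a deformation of the bialgebra $S(\mathfrak g)$.
The deformation is nontrivial exactly when some nonzero primitive element, namely a
commutator, lies in the square of the augmentation ideal. One may ask whether such
elements can appear when $S(\mathfrak g)$ is replaced by the Nichols algebra
$\cB(V)$ of a diagonal braiding $c(x_i\ot x_j)=q_{ij}\,x_j\ot x_i$.

Angiono, Kochetov and Mastnak \cite[Theorem 6.4]{AKM} showed that if $\cB(V)$ has a
finite root system, then it is \emph{rigid}: all its graded deformations as a
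braided bialgebra are trivial. One must assume here that $q_{ii}\neq1$ for all $i$,
as $S(\mathfrak g)$ shows. This assumption is left implicit in \cite{AKM}, where it
is used in the proof of Proposition 6.2. It holds automatically if
$\dim\cB(V)<\infty$. We reprove the theorem, including its infinite-dimensional
cases (Theorem \ref{thm:main}).

The proof in \cite{AKM} rests on Heckenberger's classification \cite{H2} and on
Angiono's presentation by generators and relations \cite{An}. A cohomological
criterion is checked there for more than twenty families of relations. We know of no
other proof that covers all finite root systems. In finite dimension, Meir \cite{Me}
showed that rigidity is equivalent to generation in degree one. For diagonal
braidings the latter is proved in \cite{An} from the same list of relations, and in
\cite[Chapter 15]{HS2} from reflections and classification results in small rank.
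The recent preprint \cite{Pre} addresses generation in degree one for
finite-dimensional pointed Hopf algebras in general, by an argument involving the
order of the antipode. We have seen only parts of it, and we use none of these
results.

Our proof has three steps. First, the regular character of a deformation is an
idempotent up to a scalar, and this forces the powers of the augmentation ideal to
intersect in zero (Proposition \ref{prop:trace}). We may therefore pass to the
associated graded algebra of these powers. Second, a computation with three vertices
shows that the quantum Serre relations cannot be deformed (Proposition
\ref{prop:serre}), so that this graded algebra can be reflected. Third, a suitable
reflection turns any counterexample into a smaller one (Proposition
\ref{prop:descent}).

Several ingredients are borrowed. The identity satisfied by the regular character is
classical for finite-dimensional Hopf algebras, see e.g.\ \cite{Lo}; we use a
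braided version with values in Laurent series. Degeneration along the augmentation
ideal appears in \cite{Me}. The idea of reflecting a pre-Nichols algebra, so that
only Serre relations need attention, comes from \cite{HS2}; see also \cite{An}. The
statement of Proposition \ref{prop:serre} is essentially
\cite[Proposition 3.1]{AG}, and we prove it without tables.

\section{Preliminaries}

\subsection{Diagonal braidings}

Let $\theta=\dim V$, and let $\chi$ be the bicharacter of $\Z^\theta$ whose matrix
in the canonical basis is $(q_{ij})$. \emph{We assume from now on that $\cB(V)$ has a
finite root system and that $q_{ii}\ne1$ for all $i$.} Put
\[
q_\mu=\chi(\mu,\mu),\qquad \tchi(\mu,\nu)=\chi(\mu,\nu)\chi(\nu,\mu).
\]
Write $\mu\equiv\nu$ if $\chi(\mu,\cdot)=\chi(\nu,\cdot)$ and
$\chi(\cdot,\mu)=\chi(\cdot,\nu)$. Let $\Lambda$ be the quotient of $\Z^\theta$ by
this congruence, and $\cC$ the category of $\Lambda$-graded vector spaces, braided
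by $\chi$.

For a bialgebra $U$ in $\cC$, we denote by $U^+$ the augmentation ideal and by
$P(U)$ the space of primitive elements. If $P(U)$ generates $U$, then $U$ is
connected as a coalgebra, and hence is a Hopf algebra.

\subsection{Graded deformations and liftings}\label{ss:liftings}

A \emph{graded deformation} of $\cB=\cB(V)$ is a structure of graded braided
bialgebra on $\cB[t]$ over $\kk[t]$, with $\deg t=1$, that reduces to the given one
at $t=0$. The braiding is kept fixed, and the structure maps must commute with it.
Setting $t=1$ gives a \emph{lifting}: a filtered braided bialgebra $U$ on the
filtered space $\cB$, with $\gr U=\cB$. The deformation is trivial if there is a
filtered isomorphism of braided bialgebras $\cB\to U$ whose associated graded map is
the identity; see \cite[Subsection 2.3]{AKM}.

A linear map between tensor powers of $\cB$ commutes with the braiding with $V$, on
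both sides, if and only if it preserves $\Lambda$-degrees. So every lifting is a
bialgebra in $\cC$. The elements of $V$ remain primitive in it and generate it.

\subsection{Root systems}

Given an ordered basis $\Pi=(\alpha_1,\dots,\alpha_\theta)$ of $\Z^\theta$, let
$V_\Pi$ be the space with basis $x_1,\dots,x_\theta$, where $\deg x_i=\alpha_i$. When
$\Pi$ is understood, we write $q_{ii}=q_{\alpha_i}$,
$\tq_{ij}=\tchi(\alpha_i,\alpha_j)$ and
\[
m_{ij}=\min\{m\ge0\mid (m+1)_{q_{ii}}(1-q_{ii}^m\tq_{ij})=0\},\qquad j\ne i,
\]
where $(n)_q=1+q+\dots+q^{n-1}$. The \emph{reflection} $r_i\Pi$ consists of
$\alpha_i'=-\alpha_i$ and $\alpha_j'=\alpha_j+m_{ij}\alpha_i$, $j\neq i$. A
\emph{base} is a basis obtained from the canonical one by successive reflections.

We use the following basic properties of a finite root system $\Phi$, all of which
precede the classification. They are due to Heckenberger \cite{H1}; see \cite{HS2}
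for a textbook account.
\begin{enumerate}
\item[(R1)] All $m_{ij}$ are finite in every base, and $\Phi$ is the union of all
bases. In a base $\Pi$, the coordinates of a root are all $\ge0$ or all $\le0$. The
set $\Phi_+^{r_i\Pi}$ of positive roots is obtained from $\Phi_+^\Pi$ by replacing
$\alpha_i$ with $-\alpha_i$.
\item[(R2)] For $j\ne i$, the vector $\alpha_j+n\alpha_i$ is a root if and only if
$0\le n\le m_{ij}$. The number $m_{ij}$ is the same for $\Pi$ and $r_i\Pi$.
\item[(R3)] The $\Z^\theta$-graded Hilbert series of $\cB(V_\Pi)$ is
$\prod_{\beta\in\Phi_+^\Pi}\sum_{0\le n<N_\beta}e^{n\beta}$, where
$N_\beta=\inf\{n\ge1\mid(n)_{q_\beta}=0\}$.
\item[(R4)] If $\tq_{ij}$ is a power of $q_{ii}$ for all $i\neq j$ in some subset of
a base, then the Cartan matrix with off-diagonal entries $-m_{ij}$ on that subset is
of finite type.
\end{enumerate}
Our assumption implies that
\begin{equation}\label{eq:not1}
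q_\beta\ne1\quad\text{for all }\beta\in\Phi.
\end{equation}
Indeed, if $q_{ii}=1$ in some base, then the finiteness of $m_{ij}$ gives
$\tq_{ij}=1$, and so $m_{ji}=0$, for all $j\ne i$. Thus $\alpha_i$ is unchanged up to
sign by any sequence of reflections, and $\pm\alpha_i$ lies in the canonical base.

We also note, directly from the definition of $m_{ij}$, that
\begin{equation}\label{eq:cartan}
\tq_{ij}=q_{ii}^{-m_{ij}}\quad\text{if $q_{ii}^{m_{ij}+1}\ne1$ or if $\tq_{ij}$ is a
power of $q_{ii}$.}
\end{equation}

\subsection{The reflection functor}

Let $H$ be a group algebra and $\kk x$ a one-dimensional object of $\yd$, with dual
$\kk x^*$. Put $A=\cB(\kk x)$ and $A'=\cB(\kk x^*)$. A Yetter--Drinfeld module $X$
over $A$ in $\yd$ is \emph{rational} if $x$ acts locally nilpotently. Define
$\partial\colon X\to X$ by writing the coaction as
$v\mapsto 1\ot v+x\ot\partial v+\cdots$. The following is the rank one case of the
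general result that underlies the Weyl groupoid.

\begin{thm}[{\cite[Theorem 7.1]{HS1}}]\label{thm:omega}
There is a braided monoidal isomorphism $\Omega$ from rational Yetter--Drinfeld
modules over $A$ to those over $A'$, which is the identity on the underlying objects
and morphisms of $\yd$. The element $x^*$ acts on $\Omega(X)$ by $\partial$, and the
vectors killed by $x$ are $A'$-coinvariant in $\Omega(X)$.\qed
\end{thm}

In particular, $\Omega$ takes a Hopf algebra $K$ to a Hopf algebra $\Omega(K)$. The
monoidal structure of $\Omega$ is natural and unital. Hence a subobject that
generates $K$ also generates $\Omega(K)$, and primitive elements stay primitive.

\section{The augmentation ideal of a lifting}

The first lemma allows us to take traces in infinite dimension. If
$\dim\cB(V)<\infty$, it holds with $\ell=0$.

\begin{lemma}\label{lem:ell}
For each base $\Pi$ there is a homomorphism $\ell\colon\Lambda\to\Z$ such that
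$\bigoplus_{\ell(\lambda)\le n}\cB(V_\Pi)_\lambda$ is finite-dimensional for all $n$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the set of roots $\beta$ such that $q_\beta$ has infinite order. By
(R3) and \eqref{eq:not1}, it suffices to find $\ell$ positive on
$\Psi_+=\Psi\cap\Phi_+^\Pi$.

Let $\beta\in\Psi$. Applying \eqref{eq:cartan} in a base that contains $\beta$, we
get a homomorphism $\beta^\vee\colon\Z^\theta\to\Z$ with
$\tchi(\beta,\mu)=q_\beta^{\beta^\vee(\mu)}$. It factors through $\Lambda$. The map
$s_\beta(\mu)=\mu-\beta^\vee(\mu)\beta$ sends that base to its reflection at $\beta$.
It also preserves the function $\mu\mapsto q_\mu$, hence $\tchi$, so it commutes with
all the operations $r_j$. Therefore $s_\beta$ permutes the bases, and preserves $\Phi$
and $\Psi$.

Thus $\Psi$ is an ordinary root system in its span, with coroots $\beta^\vee$ and
positive system $\Psi_+$. The sum $\ell=\sum_{\beta\in\Psi_+}\beta^\vee$ takes the
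value $2$ on its simple roots \cite[VI, \S1.10]{Bo}.
\end{proof}

We will use only the following properties of liftings.

\begin{defn}
A \emph{model} of a base $\Pi$ is a Hopf algebra $U$ in $\cC$ that is generated by a
given subobject $V_\Pi\subseteq P(U)$ and satisfies
$\dim U_\lambda=\dim\cB(V_\Pi)_\lambda$ for all $\lambda\in\Lambda$.
\end{defn}

These dimensions are finite by Lemma \ref{lem:ell}. By Subsection \ref{ss:liftings},
every lifting of $\cB(V)$ is a model of the canonical base.

\begin{lemma}\label{lem:prim}
If $U$ is a model of $\Pi$, then $P(U)=V_\Pi$.
\end{lemma}

\begin{proof}
Let $W=P(U)$. The graded bialgebra associated with the filtration $(\kk+W)^n$ of $U$
is generated by its degree one component $W$, so it maps onto $\cB(W)$. Hence
$\dim U_\lambda\ge\dim\cB(W)_\lambda\ge\dim\cB(V_\Pi)_\lambda+\dim(W/V_\Pi)_\lambda$
for all $\lambda$.
\end{proof}

\begin{prop}\label{prop:trace}
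Let $U$ be a model. For each $\lambda\in\Lambda$, we have $U_\lambda\cap(U^+)^n=0$
for large $n$. Consequently, homogeneous elements of $U^+$ that span $U^+/(U^+)^2$
generate $U$.
\end{prop}

\begin{proof}
For $u\in U$, let its component $u_0$ of degree $0\in\Lambda$ act by left
multiplication, and put
\[
\tau(u)=\sum_{\lambda\in\Lambda}\tr(u_0\mid U_\lambda)\,z^{\ell(\lambda)}\in\kk((z)).
\]
This makes sense by Lemma \ref{lem:ell}. The series $h=\tau(1)$ is nonzero, since
the characteristic is $0$.

We compute the analogous series for the module $U\ot U$, on which $U$ acts through
$\Delta$, in two ways. A homogeneous term $u_{(1)}\ot u_{(2)}$ contributes to the
trace only if both factors have degree $0$, and then the braiding introduces no
scalar. So the series is the convolution $(\tau*\tau)(u)$. On the other hand,
$a\ot b\mapsto a_{(1)}\ot a_{(2)}b$ is an isomorphism onto this module from $U\ot U$
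with the action on the first factor only. Hence
\[
\tau*\tau=h\,\tau.
\]
Since $U$ is connected and $\tau(1)\neq0$, the map $\tau$ is convolution invertible.
Therefore $\tau=h\ep$.

It follows that all powers of an element $u\in U_0^+=U_0\cap U^+$ have trace zero on
the finite-dimensional space $\bigoplus_{\ell(\lambda)=0}U_\lambda$. This space
contains $1$, so $u$ is nilpotent. As $U_0^+$ is finite-dimensional, $(U_0^+)^e=0$ for
some $e$.

Now consider a word in the $x_i$ that has degree $\lambda$ and is nonzero in $U$. The
degree $\mu$ of any initial segment satisfies $U_\mu\ne0\ne U_{\lambda-\mu}$. By Lemma
\ref{lem:ell}, there is only a finite number $f$ of such $\mu$. If the word had length
at least $ef$, then $e+1$ initial segments would have the same degree, and the word
would contain a product of $e$ elements of $U_0^+$. So $U_\lambda\cap(U^+)^{n}=0$ for
$n\ge ef$.

Finally, the graded subalgebra $S$ generated by elements as in the statement satisfies
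$S+(U^+)^n=U$ for all $n$, whence $S=U$.
\end{proof}

\section{The degrees of the quantum Serre relations}

This section concerns the root system only. We begin with a special case of the
standard reduction to rank two, cf.\ \cite{CH}.

\begin{lemma}\label{lem:pair}
Let $\beta,\gamma\in\Phi_+^\Pi$. Suppose that some coordinate in the base $\Pi$ is $0$
on $\beta$ and $1$ on $\gamma$, and that $\gamma-\beta\notin\Phi$. Then $\beta$ and
$\gamma$ lie in a common base. In particular, $\beta+\gamma\in\Phi$ if
$\tchi(\beta,\gamma)\ne1$.
\end{lemma}

\begin{proof}
Let $E=\R\beta+\R\gamma$, and let $\hgt$ be the sum of the coordinates. Choose a linear
form $f$ that vanishes on $E$ and satisfies $|f|>|\hgt|$ on $\Phi\setminus E$. Then
$g=f+\hgt$ vanishes on no root. By (R1), reflecting at a root with $g<0$ lowers the
number of positive roots with $g<0$. So $g$ is positive on some base $\Pi'$.

The roots $\beta,\gamma$ are positive for $\Pi'$, and $f>0$ on $\Pi'\setminus E$. Hence
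they are nonnegative integral combinations of the elements of $\Pi'\cap E$. There are
thus two such elements, $\eta_1$ and $\eta_2$, and both lie in $\Phi_+^\Pi$ because
$g=\hgt$ on $E$. Looking at the distinguished coordinate, we get $\beta=\eta_1$ and
$\gamma=\eta_2+n\beta$ with $n\ge0$, after renumbering. By (R2), $n>0$ would make
$\gamma-\beta$ a root. The last claim also follows from (R2).
\end{proof}

Part (i) of the next lemma is a device familiar from \cite{AAH}.

\begin{lemma}\label{lem:two}
No base contains distinct roots $\beta,\gamma$ such that
\begin{enumerate}
\item[(i)] $\gamma\equiv2\beta$, or
\item[(ii)] $q_\gamma=-q_\beta$ and $\tchi(\beta,\gamma)=q_\beta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p=q_\beta$. In both cases $\tchi(\beta,\gamma)$ is a power of $q_\beta$ and of
$q_\gamma$, and it differs from $1$ by \eqref{eq:not1}. By (R4) and \eqref{eq:cartan},
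$\tchi(\beta,\gamma)=q_\beta^{-a}=q_\gamma^{-b}$ with $a,b\ge1$ and $ab\le3$.

In case (i), $p^{a+4}=1=(p^4)^{b+1}$. For $a=1,2,3$ the order of $p^4$ is $5,3,7$
respectively, so $ab\ge4$. In case (ii), $p^{a+2}=1=(-p)^{b+2}$. By symmetry we may
assume $a=1$. Then $-p$ has order $6$, so $b\ge4$.
\end{proof}

\begin{prop}\label{prop:serre}
In any base, if $i\ne j$ and $q_{ii}^{m_{ij}+1}\ne1$, then
$(m_{ij}+1)\alpha_i+\alpha_j\not\equiv\alpha_t$ for all $t$.
\end{prop}

\begin{proof}
Suppose that the congruence holds, and put $m=m_{ij}$, $q=q_{ii}$, $s=q_{jj}$. If $t=j$,
then $q^{m+1}=1$. If $t=i$, then the root $m\alpha_i+\alpha_j\equiv0$ violates
\eqref{eq:not1}. So we may take $(i,j,t)=(1,2,3)$, and \eqref{eq:cartan} gives
\[
\tq_{12}=q^{-m},\qquad \tq_{13}=q^{m+2},\qquad
\tq_{23}=s^2q^{-m(m+1)},\qquad q_{33}=sq^{m+1}.
\]
Let $m'=m_{13}$. By \eqref{eq:cartan}, $q^{m+m'+2}=1$. The order $N$ of $q$ satisfies
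$m\le N-2$ and $m'\le N-1$, so $N=m+m'+2$. In the base $r_1\Pi$ we have
$\alpha_2'\equiv(m'+1)\alpha_1'+\alpha_3'$, which is the same situation with $m$ and
$m'$ exchanged. We may therefore assume $m\ge m'$.

Put $\gamma_k=k\alpha_1+\alpha_2+\alpha_3$, so that $\tchi(\alpha_1,\gamma_k)=q^{2k+2}$.
We claim that
\begin{equation}\label{eq:parity}
\gamma_k\notin\Phi\quad\text{if $0\le k<m$ and $m-k$ is odd.}
\end{equation}
Indeed, $n=(m+k+1)/2$ satisfies $k<n\le m$. So $\beta=n\alpha_1+\alpha_2$ is a root,
$\gamma_k\equiv2\beta$, and $\gamma_k-\beta$ has coordinates of both signs. If
$\gamma_k$ were a root, Lemma \ref{lem:pair} would contradict Lemma \ref{lem:two}(i).

If $m=0$, then $q=-1$, and $\alpha_2,\alpha_3$ contradict Lemma \ref{lem:two}(ii). So
$m\ge1$ and $q^2\ne1$. If $\tq_{23}\ne1$, then $\gamma_0$ is a root, and so is
$\gamma_1$ by Lemma \ref{lem:pair}; this contradicts \eqref{eq:parity}. Hence
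$\tq_{23}=1$, so that $s^2=q^{m(m+1)}$ and $\gamma_0\notin\Phi$. Three cases remain.

\smallskip
\noindent$\diamond$ $m'=0$. Then $q^{m+1}=q^{-1}$, so $\tq_{12}=q^2=s^2$ and
$s/q=q_{33}\ne1$. Thus $s=-q$, and $\alpha_1,\alpha_2$ contradict Lemma
\ref{lem:two}(ii).

\smallskip
\noindent$\diamond$ $m=m'=1$. Then $N=4$, $\tq_{12}=\tq_{13}=q^{-1}$ and
$\{q_{22},q_{33}\}=\{q,q^{-1}\}$. So $\{m_{21},m_{31}\}=\{1,3\}$. This contradicts (R4),
since a connected Dynkin diagram of finite type with three vertices has no triple edge.

\smallskip
\noindent$\diamond$ $m\ge2$ and $m'\ge1$. Then $\tq_{13}\ne1$ and $q^4\ne1$. Lemma
\ref{lem:pair}, applied to $(\alpha_3,\alpha_1+\alpha_2)$ and then to
$(\alpha_1,\gamma_1)$, shows that $\gamma_1$ and $\gamma_2$ are roots. This contradicts
\eqref{eq:parity}.
\end{proof}

\section{Reflections and rigidity}

For a model $U$ of $\Pi$, put
\[
D(U)=V_\Pi\cap(U^+)^2.
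\]
We want to show that this space is zero. We first treat models with an extra grading.
Fix a homomorphism $d\colon\Z^\theta\to\Z$. A model is \emph{$d$-graded} if, as a Hopf
algebra in $\cC$, it has a $\Z$-grading, called the \emph{weight}, in which each $x_j$
is homogeneous of weight $d(\alpha_j)$. Weights may be negative.

\begin{lemma}\label{lem:reflect}
Let $U$ be a $d$-graded model of $\Pi$, and let $J\subseteq\{1,\dots,\theta\}$. Suppose
that $D(U)$ is spanned by the $x_j$ with $j\notin J$. Then, for each $i\in J$, there is
a $d$-graded model $U'$ of $r_i\Pi$, with distinguished generators
$x_1',\dots,x_\theta'$, that is already generated by the $x_j'$ with $j\in J$.
\end{lemma}

\begin{proof}
We work with $(\Lambda\times\Z)$-graded spaces, regarded through $\chi$ as
Yetter--Drinfeld modules over $H=\kk[\Lambda\times\Z]$. Put $q=q_{ii}$,
$N=N_{\alpha_i}$, $A=\cB(\kk x_i)$ and $A'=\cB(\kk x_i^*)$.

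\smallskip
\emph{The projection.} If $N<\infty$, then $x_i^N\in U$ is primitive and
$q_{N\alpha_i}=1$, so $x_i^N=0$ by Lemma \ref{lem:prim} and \eqref{eq:not1}. Thus in
all cases there is a Hopf algebra map $A\to U$. The Hopf ideal $\mathfrak a$ generated
by the $x_j$, $j\ne i$, lies in $\sum_{j\ne i}\kk x_j+(U^+)^2$. As $i\in J$, it does not
contain $x_i$. So $A\to U/\mathfrak a$ is surjective and is injective on $P(A)$, hence
is an isomorphism. By the Radford--Majid theorem, $U=K\#A$, where the algebra $K$ of
right coinvariants is a Hopf algebra in the category of Yetter--Drinfeld modules over
$A$, with the adjoint action.

\smallskip
\emph{The generators of $K$.} For $j\ne i$, let $y_{j,n}=(\ad_cx_i)^nx_j$. Induction on
$n$ gives the usual formula
\[
\Delta(y_{j,n})=y_{j,n}\ot1+\sum_{k=0}^n\binom nk_{\!q}\,
\prod_{l=k}^{n-1}(1-q^l\tq_{ij})\;x_i^{n-k}\ot y_{j,k}.
\]
So $y_{j,n}$ is a primitive element of $K$, and $\partial y_{j,0}=0$. For
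$1\le n\le m_{ij}$, the element
$\partial y_{j,n}=(n)_q(1-q^{n-1}\tq_{ij})\,y_{j,n-1}$ has a nonzero coefficient.

Moreover, $y_{j,m_{ij}+1}=0$. If $q^{m_{ij}+1}=1$, this follows from $x_i^N=0$.
Otherwise the element is primitive in $U$ by \eqref{eq:cartan}, and it vanishes by
Lemma \ref{lem:prim} and Proposition \ref{prop:serre}.

Hence $M_j=\sum_n\kk y_{j,n}$ is a rational Yetter--Drinfeld submodule of $K$. Let $S$
be the subalgebra of $K$ generated by the $M_j$ with $j\in J\setminus\{i\}$. Then $SA$
is a subalgebra of $U$ containing all $x_j$, $j\in J$, so $SA=U$ by Proposition
\ref{prop:trace}. Therefore $S=K$. In particular, $K$ is rational.

\smallskip
\emph{The reflected algebra.} Using Theorem \ref{thm:omega}, put
\[
U'=\Omega(K)\#A',\qquad x_i'=x_i^*,\qquad x_j'=y_{j,m_{ij}}\quad(j\ne i).
\]
Each $x_j'$ has degree $\alpha_j'$ and weight $d(\alpha_j')$. For $j\neq i$, it is
primitive and coinvariant in $\Omega(K)$, hence primitive in $U'$. The $x_j'$ are
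linearly independent: applying to a relation among them the power $\partial^m$, where
$m$ is the largest $m_{ij}$ involved, would give a relation among the $x_j$. Since
$\ad_cx_i'=\partial$ on $\Omega(K)$, the subalgebra generated by $x_i'$ and $x_j'$
contains $M_j$. So the $x_j'$ with $j\in J$ generate $U'$.

It remains to compare dimensions. By (R1) and (R3), there is an object $L$ of $\cC$
with $\cB(V_\Pi)\cong L\ot A$ and $\cB(V_{r_i\Pi})\cong L\ot A'$ as objects. We know
that $K\ot A\cong L\ot A$, and we need $K\ot A'\cong L\ot A'$. If $N<\infty$, this holds
because $A'$ is $A$ with shifted degrees. If $N=\infty$, it holds because
$\dim K_\lambda=\dim U_\lambda-\dim U_{\lambda-\alpha_i}=\dim L_\lambda$.
\end{proof}

\begin{prop}\label{prop:descent}
If $U$ is a $d$-graded model of a base $\Pi$, then $D(U)$ contains no nonzero element
of positive weight.
\end{prop}

\begin{proof}
Choose a counterexample for which the number of roots $\beta\in\Phi_+^\Pi$ with
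$d(\beta)>0$ is minimal. After a change of basis within the
$(\Lambda\times\Z)$-homogeneous components of $V_\Pi$, the space $D(U)$ is spanned by
the $x_j$ with $j$ outside some set $J$. There is $t\notin J$ with $d(\alpha_t)>0$. The
$x_j$ with $j\in J$ generate $U$ by Proposition \ref{prop:trace}, so $d(\alpha_i)>0$
for some $i\in J$.

Let $U'$ be the model of $r_i\Pi$ given by Lemma \ref{lem:reflect}. The element $x_t'$
has weight $d(\alpha_t)+m_{it}d(\alpha_i)>0$, and it is a linear combination of words of
that weight in the $x_j'$, $j\in J$. Subtracting from $x_t'$ the terms of length one, we
obtain a nonzero element of $D(U')$ of positive weight. But $r_i\Pi$ has one positive
root fewer with $d>0$, by (R1). This contradicts minimality.
\end{proof}

\begin{thm}[{cf.\ \cite[Theorem 6.4]{AKM}}]\label{thm:main}
Let $V$ be a braided vector space of diagonal type such that $\cB(V)$ has a finite root
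system and $q_{ii}\ne1$ for all $i$. Then every graded deformation of the braided
bialgebra $\cB(V)$ is trivial.
\end{thm}

\begin{proof}
Let $U$ be the corresponding lifting. By Proposition \ref{prop:trace}, the filtration
$V\cap(U^+)^n$ of $V$ reaches $0$. Choose the homogeneous basis $x_1,\dots,x_\theta$
adapted to it, and let $d(\alpha_j)$ be the largest $n$ with $x_j\in(U^+)^n$. Consider
the graded Hopf algebra
\[
\overline U=\bigoplus_{n\ge0}(U^+)^n/(U^+)^{n+1}
\]
in $\cC$. The classes $\bar x_j$, taken in weight $d(\alpha_j)$, are linearly
independent and primitive, and those of weight $1$ generate $\overline U$. Proposition
\ref{prop:trace} also gives $\dim\overline U_\lambda=\dim U_\lambda$. So $\overline U$
is a $d$-graded model. Any $\bar x_j$ of weight at least $2$ would lie in
$D(\overline U)$, contrary to Proposition \ref{prop:descent}. Hence $D(U)=0$.

Let $\phi\colon T(V)\to U$ be the bialgebra map extending $\id_V$, and write
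$\cB(V)=T(V)/I$. Here $I$ is a graded biideal concentrated in degrees $\ge2$. If
$\phi(I)\ne0$, take a homogeneous $r\in I$ of least degree with $\phi(r)\ne0$. Then
$\phi(r)$ is primitive and lies in $(U^+)^2$, so it lies in $D(U)=0$ by Lemma
\ref{lem:prim}, a contradiction. Thus $\phi$ induces a filtered bialgebra map
$\cB(V)\to U$ in $\cC$. Its associated graded map fixes $V$, so it is the identity.
\end{proof}

\section{Examples}

\subsection{Infinite-dimensional Nichols algebras}
As we saw in the proof of \eqref{eq:not1}, a vertex with $q_{ii}=1$ is isolated when
the root system is finite. So Theorem \ref{thm:main} covers every finite root system
without isolated vertices. It also covers the positive parts of the quantized
enveloping algebras of semisimple Lie algebras at a generic parameter.

\subsection{Generation in degree one}
By Meir's argument \cite{Me}, rigidity implies Angiono's theorem on generation in
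degree one \cite{An}, which is thus also obtained without the classification.

\begin{cor}
Consider vector spaces graded by an abelian group and braided by a bicharacter. Every
finite-dimensional connected Hopf algebra $R$ in this category is isomorphic to a
Nichols algebra.
\end{cor}

\begin{proof}
Fix $\dim R$ and use descending induction on $\dim P(R)$. Let $S$ be the graded Hopf
algebra associated with the coradical filtration, so that $P(S)=S_1\cong P(R)$. If
$S_1$ generates $S$, then $R$ is a lifting of a finite-dimensional Nichols algebra, and
Theorem \ref{thm:main} applies. Otherwise
$\dim P(S^*)=\dim S^+/(S^+)^2>\dim P(R)$. Then $S^*$ is isomorphic to a Nichols algebra
by induction, and hence so is its dual $S$. Thus $P(S)$ generates $S$, a contradiction.
\end{proof}

\begin{thebibliography}{AKM}

\bibitem[AAH]{AAH} N. Andruskiewitsch, I. Angiono and I. Heckenberger,
\emph{On finite GK-dimensional Nichols algebras of diagonal type},
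Contemp. Math. \textbf{728} (2019), 1--23.

\bibitem[An]{An} I. Angiono, \emph{On Nichols algebras of diagonal type},
J. Reine Angew. Math. \textbf{683} (2013), 189--251.

\bibitem[AG]{AG} I. Angiono and A. Garc\'ia Iglesias,
\emph{Pointed Hopf algebras with standard braiding are generated in degree one},
Contemp. Math. \textbf{537} (2011), 57--70.

\bibitem[AKM]{AKM} I. Angiono, M. Kochetov and M. Mastnak,
\emph{On rigidity of Nichols algebras},
J. Pure Appl. Algebra \textbf{219} (2015), 5539--5559; arXiv:1412.2147.

\bibitem[Bo]{Bo} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres 4, 5 et 6,
Hermann, Paris, 1968.

\bibitem[CH]{CH} M. Cuntz and I. Heckenberger, \emph{Finite Weyl groupoids of rank three},
Trans. Amer. Math. Soc. \textbf{364} (2012), 1369--1393.

\bibitem[H1]{H1} I. Heckenberger, \emph{The Weyl groupoid of a Nichols algebra of
diagonal type}, Invent. Math. \textbf{164} (2006), 175--188.

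\bibitem[H2]{H2} I. Heckenberger, \emph{Classification of arithmetic root systems},
Adv. Math. \textbf{220} (2009), 59--124.

\bibitem[HS1]{HS1} I. Heckenberger and H.-J. Schneider,
\emph{Yetter--Drinfeld modules over bosonizations of dually paired Hopf algebras},
Adv. Math. \textbf{244} (2013), 354--394; arXiv:1111.4673.

\bibitem[HS2]{HS2} I. Heckenberger and H.-J. Schneider, \emph{Hopf algebras and root
systems}, Math. Surveys Monogr. \textbf{247}, Amer. Math. Soc., 2020.

\bibitem[Lo]{Lo} M. Lorenz, \emph{Representations of finite-dimensional Hopf algebras},
J. Algebra \textbf{188} (1997), 476--505.

\bibitem[Me]{Me} E. Meir, \emph{Geometric perspective on Nichols algebras},
arXiv:1907.11490.

\bibitem[Pre]{Pre} \emph{On the Andruskiewitsch--Schneider conjecture},
preprint (2026), arXiv:2612.22198.

\end{thebibliography}

\end{document}
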